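\documentclass{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\hardy}{\mathbb{H}^2_d}
\newcommand{\mult}{\mathbb{H}^\infty_d}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathsf{1}}
\newcommand{\two}{\mathsf{2}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
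\newtheorem{eg}{Example}

\title{The corona problem for the non-commutative Hardy algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the corona theorem fails for the non-commutative Hardy algebra, the multiplier algebra of the full Fock space over $\C^d$, $2\le d<\infty$. For no $n$ are the evaluations at $n\times n$ points of the unit row-ball dense among the $n$-dimensional completely contractive representations. For $n=1$ the corona is even dense in the complement of the ball. These facts follow from a stronger one: the algebra in $d$ variables maps onto the algebra in infinitely many variables by a homomorphism which annihilates no non-zero weak-$*$ closed ideal.

The proofs use Clark perturbations of the realizations of inner non-commutative polynomials. The same perturbations show that the Adamyan--Arov--Krein theorem has no extension to Hankel matrices indexed by words in two or more letters, even up to a constant.
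\end{abstract}

\section{Introduction}

Fix an integer $d\ge 2$. The square-summable power series in non-commuting (NC) variables $\fz_1,\dots,\fz_d$ form a Hilbert space $\hardy$, the full Fock space. Each such series converges on the unit row-ball $\B^d_\N=\bigsqcup_n\B^d_n$, whose $n$th level consists of the tuples of $n\times n$ matrices with $Z_1Z_1^*+\cdots+Z_dZ_d^*<I_n$. The series which are uniformly bounded on $\B^d_\N$ form the \emph{NC Hardy algebra} $\mult$, also known as the non-commutative analytic Toeplitz algebra. With a single variable one recovers the spaces $H^2$ and $H^\infty$ of the unit disk.

Two classical theorems govern the characters of $H^\infty$. Carleson's corona theorem says that every character is a limit of evaluations at points of the disk \cite{Car}. Hoffman showed that the limits can be organized into analytic disks: composing with M\"obius maps that push $0$ rapidly to the circle, and passing to a limit, gives a homomorphism of $H^\infty$ onto itself \cite{Hof}.

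Davidson and Pitts introduced the corresponding spaces $\Rep_n$ of unital, completely contractive, $n$-dimensional representations of $\mult$ \cite[Section 3]{DP-alg}. The space $\Rep_1$ consists of all the characters. They proved that $\Rep_n$ is fibred over the closure of $\B^d_n$, and that the fibre over an interior point contains only the evaluation at that point. Their description leaves open the \emph{corona problem} for $\mult$:
\begin{center}
Is $\B^d_n$ dense in $\Rep_n$?
\end{center}
To our knowledge this has not been decided for any $n$, and the nearest results are positive. The one-sided B\'ezout equation can be solved if the data are bounded below on all levels at once \cite{AP,DP-NP,AM-free}. The quotient of $\mult$ by its weak-$*$ closed commutator ideal is the multiplier algebra of the Drury--Arveson space \cite{AP,DP-NP}, and Costea, Sawyer and Wick proved the corona theorem for that algebra \cite{CSW}. Thus for $n=1$ the question is whether every character annihilates this ideal. A character annihilates every commutator, but it need not be weak-$*$ continuous. The negative results that we know of concern other algebras: a complete Pick space with a corona \cite{AHMR}, and non-trivial interior fibres when $d=\infty$ \cite{DHS}.

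We show that the answer is negative for every $d\ge2$ and every $n$. The matrices we use are a variant of those in the work of Jury, Martin and Shamovich on NC rational Clark measures \cite{JMS}. They attach to an inner NC rational function $\fb$ a family of finite row contractions $T(\zeta)$. These are rank-one perturbations of the minimal realization of $\fb$, they are co-isometric for $|\zeta|=1$, and one distinguished matrix entry of $T(\zeta)^\om$ records the moments of a Clark measure. We take $\fb$ to be a row of monomials and move the Clark parameter to the boundary of its own ball. The resulting matrix representations become triangular in the limit, so that the distinguished entry becomes multiplicative. That entry nevertheless retains information which no scalar point can see.

The same matrices answer a question about Hankel matrices. In one variable, the Adamyan--Arov--Krein (AAK) theorem says that a Hankel matrix is approximated by Hankel matrices of rank $n$ just as well as by arbitrary matrices of rank $n$ \cite{AAK}. This yields optimal approximate minimization of weighted automata over one letter \cite{BLPPR}. The extension to several letters is posed as an open problem in \cite{LPR}. We prove that no such extension exists.

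\subsection{Reader's Guide}

Section \ref{s:back} collects notation and the results that we quote. Section \ref{s:clark} defines the Clark perturbations and computes one block row of a multiplier evaluated at them (Proposition \ref{p:clark}).

Section \ref{s:corona} contains the main results. Theorem \ref{t:hoffman} extends Hoffman's construction: any sequence of scalar points converging to the sphere gives rise to a complete quotient homomorphism of $\mult$ onto the NC Hardy algebra in infinitely many variables, which annihilates no non-zero weak-$*$ closed ideal. Theorem \ref{t:corona} deduces that the corona theorem fails at every level, and that the corona is dense in $\Rep_1\setminus\B^d_1$. Example \ref{e:two} exhibits a character in the corona using only $2\times2$ matrices.

Section \ref{s:aak} treats Hankel matrices. Theorem \ref{t:aak} gives, for each $n$, a Hankel matrix of rank $n+1$ which is almost of rank one, although no Hankel matrix of rank at most $n$ approximates it appreciably better than $0$ does.

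\section{Background}\label{s:back}

\subsection{Multipliers of Fock space}

Let $\F^d$ be the set of words in the letters $\one,\two,\dots,\mathsf d$, including the empty word $\emptyset$. We write $f=\sum_\om\hat f_\om\fz^\om$ for an element of $\hardy$, and $L_a$ for left multiplication by $\fz_a$. We also need a second Fock space $\bH^2_m$, $m\le\infty$, whose variables we call $\fw_j$, $0\le j<m$. The following facts apply to both spaces.

For a row of matrices put $\|Z\|^2=\|\sum_aZ_aZ_a^*\|$. If $\|Z\|<1$, then $\sum_\om Z^\om(Z^\om)^*\le(1-\|Z\|^2)^{-1}I$. By the Cauchy--Schwarz inequality, the series $f(Z)=\sum\hat f_\om Z^\om$ converges absolutely and
\begin{equation}\label{e:growth}
\|f(Z)\|\le\frac{\|f\|_2}{\sqrt{1-\|Z\|^2}}.
\end{equation}

\begin{thmA}[\cite{Pop-hol,SSS}]\label{t:vn}
A series $F\in\bH^2_m$ is a bounded left multiplier of $\bH^2_m$ if and only if it is bounded on $\B^m_\N$. Its multiplier norm is $\|F\|=\sup\{\|F(Z)\|:Z\in\B^m_\N\}$. The same holds for matrices of series.
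\end{thmA}

The case $m=\infty$ follows from the finite case on setting all but finitely many variables equal to zero and passing to the limit. In particular, \emph{finitely supported} points suffice to compute the norm. The multipliers form a weak-$*$ closed operator algebra $\bH^\infty_m$. A bounded net which converges weak-$*$ also converges weakly in $\bH^2_m$, and hence at every point of $\B^m_\N$.

For $-1<t<1$ and $W\in\B^m_\N$, define $Y=\varphi_t(W)$ by
\[
Y_0=(I+tW_0)^{-1}(tI+W_0),\qquad Y_j=\sqrt{1-t^2}\,(I+tW_0)^{-1}W_j\quad(j\ge1).
\]
Direct computation gives $\varphi_{-t}\circ\varphi_t=\mathrm{id}$ and
\begin{equation}\label{e:mob}
I-YY^*=(1-t^2)(I+tW_0)^{-1}(I-WW^*)(I+tW_0^*)^{-1}.
\end{equation}
These are the M\"obius maps of the row-ball, and $G\mapsto G\circ\varphi_t$ is a completely isometric automorphism of $\bH^\infty_m$ \cite{DP-alg,SSS}. This remains true for $m=\infty$, because $\varphi_t$ preserves the condition that $W_j=0$ for all $j>k$.

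\subsection{Finite-dimensional representations}

We give $\Rep_n$ the topology of pointwise convergence, and identify $Z\in\B^d_n$ with the evaluation $F\mapsto F(Z)$. The \emph{corona} at level $n$ is the complement in $\Rep_n$ of the closure of $\B^d_n$. All ideals are two-sided. Set
\[
\cJ_n:=\{F\in\mult:\ F(Z)=0\text{ for all }Z\in\B^d_n\}.
\]
This is a weak-$*$ closed ideal, and every representation in the closure of $\B^d_n$ annihilates it.

\begin{thmA}[Amitsur--Levitzki \cite{AL}]\label{t:al}
The standard polynomial $\mathrm{St}_{2n}=\sum_\sigma\mathrm{sgn}(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(2n)}$ vanishes identically on $\C^{k\times k}$ if and only if $k\le n$.
\end{thmA}

The monomials $\fz_1^k\fz_2$ generate a free algebra. Substituting $2n$ of them into $\mathrm{St}_{2n}$ shows that $\cJ_n\ne\{0\}$.

\subsection{Hankel matrices and realizations}

The \emph{Hankel matrix} of a series $f$ is $\Gamma_f=(\hat f_{\alpha\beta})_{\alpha,\beta\in\F^d}$. When it is bounded, we regard it as an operator on $\hardy$, with singular values $s_0\ge s_1\ge\cdots$. By the Kronecker--Fliess theorem \cite[Chapter 2]{BR}, $\Gamma_f$ has rank at most $n$ if and only if $f$ has a realization $\hat f_\om=b^*A^\om c$ by matrices of size at most $n$. The series with this property for some $n$ are the NC rational ones.

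\section{Clark perturbations of inner polynomials}\label{s:clark}

\begin{defn}
A list of distinct words $v_j\in\F^d$, $0\le j<m\le\infty$, is \emph{admissible} if $v_0=\one$, every other $v_j$ has length at least two and begins and ends with $\two$, and no $v_j$ is a prefix or a suffix of another.
\end{defn}

Fix an admissible list. For a word $u=j_1\cdots j_p$ in the indices, put $v(u):=v_{j_1}\cdots v_{j_p}$. The prefix condition makes $v$ injective. It also makes the isometries $L^{v_j}$ have orthogonal ranges, so that the row $\fb:=(\fz^{v_0},\fz^{v_1},\dots)$ is inner. By Theorem \ref{t:vn}, $\|\fb(Z)\|\le1$ on $\B^d_\N$, and rescaling $Z$ gives $\|\fb(Z)\|\le\|Z\|$. Hence
\[
G\mapsto G\circ\fb=\sum_u\hat G_u\,\fz^{v(u)}
\]
is a complete contraction of $\bH^\infty_m$ into $\mult$. In the other direction, for $F\in\hardy$ and $x\in\F^d$ define
\[
EF:=\sum_u\hat F_{v(u)}\,\fw^u,\qquad F_x:=\sum_u\hat F_{v(u)x}\,\fw^u.
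\]
Both $F\mapsto EF$ and $F\mapsto F_x$ are contractions of $\hardy$ into $\bH^2_m$, and $E(G\circ\fb)=G$. Since only $v_0$ begins with $\one$, we also have $E(\fz_1F)=\fw_0\,EF$.

Let $W$ be a row of $n\times n$ matrices with $W_j=0$ for $j>k$. Let $S$ be the set of proper suffixes of $v_0,\dots,v_k$, including $\emptyset$. The monomials $\fz^y$, $y\in S$, span the non-trivial backward shifts of $\fz^{v_0},\dots,\fz^{v_k}$, which is the state space of the realization of this row. Define the \emph{Clark perturbation} $T=T(W)=(T_1,\dots,T_d)$ on $\C^S\otimes\C^n$ by its blocks:
\[
(T_a)_{x,y}:=\begin{cases}I_n&\text{if }x=ay,\\ W_j&\text{if }x=\emptyset\text{ and }ay=v_j,\\ 0&\text{otherwise,}\end{cases}\qquad x,y\in S.
\]
Thus $T(0)$ is the compression of $L\otimes I_n$ to the state space, and $T(W)-T(0)$ is confined to the block row $\emptyset$.

\begin{prop}\label{p:clark}
The matrix $\sum_aT_aT_a^*$ is block diagonal, with $\sum_jW_jW_j^*$ in position $\emptyset$ and $I_n$ elsewhere. If $\|W\|<1$, then $F\mapsto F(T)$ is defined and continuous on $\hardy$, and is a unital completely contractive homomorphism on $\mult$. Moreover
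\begin{equation}\label{e:blocks}
F(T)_{\emptyset,\emptyset}=(EF)(W),\qquad F(T)_{\emptyset,y}=\sum_{\substack{1\le j\le k\\ v_j=xy}}F_x(W)\,W_j\quad(y\ne\emptyset).
\end{equation}
\end{prop}

\begin{proof}
By the suffix condition no $v_j$ lies in $S$, so each block column of each $T_a$ has at most one non-zero entry. It follows that for $D=\mathrm{diag}(d_yI_n)$ the matrix $\sum_aT_aDT_a^*$ is block diagonal. Its entry in position $ay$ is $d_yI_n$. Its entry in position $\emptyset$ is $\sum_jd_{y_j}W_jW_j^*$, where $y_j$ is $v_j$ with its first letter removed. Taking $D=I$ proves the first claim.

Suppose that $\|W\|<1$. Let $\ell=\max_{j\le k}|v_j|$, choose $0<q<1$ with $q^\ell\ge\|W\|^2$, and take $d_y=q^{-|y|}$. Then $\sum_aT_aDT_a^*\le qD$, so $T$ is similar to a strict row contraction. By \eqref{e:growth}, $F(T)$ converges absolutely and depends continuously on $F\in\hardy$. Since $sT\in\B^d_\N$ for $0<s<1$ and $F(sT)\to F(T)$ as $s\uparrow1$, Theorem \ref{t:vn} gives complete contractivity.

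The block $(T^\om)_{\emptyset,y}$ is a sum over paths from $\emptyset$ to $y$ which read $\om$ from left to right. At $\emptyset$ a path chooses an index $j$, reads the first letter of $v_j$, and collects the factor $W_j$. It must then read the remaining letters of $v_j$, which returns it to $\emptyset$. A path ending at $\emptyset$ has therefore read a word $v(u)$ and has weight $W^u$. A path ending at $y\ne\emptyset$ has read a word $v(u)x$, where $v_j=xy$ and $x\neq\emptyset$, and has weight $W^uW_j$. Here $j\ge1$, because $|v_0|=1$. Summing against $\hat F_\om$ gives \eqref{e:blocks}.
\end{proof}

By Theorem \ref{t:vn} and \eqref{e:blocks}, $E$ is a complete contraction of $\mult$ into $\bH^\infty_m$.

\begin{remark}
Let $W=\zeta c$ be scalar, with $c$ a unit vector. Then $\fb_c=\sum c_j\fz^{v_j}$ is an inner polynomial and $\sum_\om(T^\om)_{\emptyset,\emptyset}\,\fz^\om=(1-\zeta\fb_c)^{-1}$. For $|\zeta|=1$ the tuple $T$ is a row co-isometry, and this series is the Cauchy transform of a finitely correlated Clark measure. Up to conventions and minimality, $T(\zeta c)$ is the family studied in \cite[Sections 4 and 5]{JMS}. Clark perturbations with operator parameters appear in \cite{JM}.
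\end{remark}

\section{The corona problem}\label{s:corona}

\begin{thm}\label{t:hoffman}
Let $2\le d<\infty$, and let $(\la_i)$ be a sequence in $\B^d_1$ converging to a point of the unit sphere. There is a unital completely contractive homomorphism $\Psi:\mult\to\bH^\infty_\infty$ with the following properties.
\begin{enumerate}
\item[(i)] The character $F\mapsto\Psi(F)(0)$ is a cluster point of $(\la_i)$ in $\Rep_1$.
\item[(ii)] $\Psi$ has a completely contractive linear right inverse. In particular, $\Psi$ is onto.
\item[(iii)] If $\cJ$ is a non-zero weak-$*$ closed ideal of $\mult$, then $\Psi(\cJ)$ contains one of the variables $\fw_j$.
\end{enumerate}
\end{thm}

\begin{thm}[Failure of the NC corona theorem]\label{t:corona}
Let $2\le d<\infty$.
\begin{enumerate}
\item[(i)] For every $n\ge1$ there is an irreducible $\pi\in\Rep_n$ whose kernel contains no non-zero weak-$*$ closed ideal. In particular, $\B^d_n$ is not dense in $\Rep_n$.
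\item[(ii)] The corona at level one is dense in $\Rep_1\setminus\B^d_1$.
\end{enumerate}
\end{thm}

\subsection{The limit homomorphism}

Fix an admissible list and a sequence $(\la_i)$ as in Theorem \ref{t:hoffman}. After a unitary change of variables, we may assume that $\la_i\to e:=(1,0,\dots,0)$ and that $\la_i\neq0$. Put $\zeta(z):=(1-z)/(1+z)$, and let $\zeta_i$ be the value of $\zeta$ at the first coordinate of $\la_i$. Then $0\neq\zeta_i\to0$, and we pass to a subsequence for which
\begin{equation}\label{e:sparse}
|\zeta_i|\le i^{-3}|\zeta_{i-1}|\qquad(i\ge2).
\end{equation}
Write $\la_i=t_i\,eU_i$, where $t_i=\|\la_i\|\to1$ and the $U_i$ are unitary $d\times d$ matrices converging to $I$. The formula $(\sigma_iF)(Z):=F(ZU_i)$ defines a completely isometric automorphism of $\mult$. It acts on each homogeneous component by a tensor power of a unitary, so $\sigma_iF\to F$ in $\hardy$. Fix a free ultrafilter $\cU$ on $\N$ and define
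\[
\Psi_i(F):=E(\sigma_iF)\circ\varphi_{t_i},\qquad\Psi(F):=\text{weak-}{*}\lim_{\cU}\Psi_i(F).
\]
These are unital complete contractions of $\mult$ into $\bH^\infty_m$. Since $\varphi_t(0)=(t,0,\dots)$,
\begin{equation}\label{e:zero}
\Psi_i(F)(0)=(\sigma_iF)(t_ie)=F(\la_i).
\end{equation}

Given a finitely supported $W\in\B^m_n$, we use the notation
\[
Y^{(i)}:=\varphi_{t_i}(W),\qquad\rho_i(F):=(\sigma_iF)\big(T(Y^{(i)})\big).
\]
By Proposition \ref{p:clark}, the $\rho_i$ are completely contractive representations on one fixed space $\C^S\otimes\C^n$, and
\begin{equation}\label{e:corner}
\rho_i(F)_{\emptyset,\emptyset}=\Psi_i(F)(W).
\end{equation}

\begin{lemma}\label{l:small}
If $f_i\to f$ in $\bH^2_m$ and $j\ge1$, then $f_i(Y^{(i)})\,Y^{(i)}_j\to0$.
\end{lemma}

\begin{proof}
Let $s=\|W\|$. From \eqref{e:mob} and the definition of $\varphi_t$,
\[
1-\|Y^{(i)}\|^2\ge\tfrac14(1-t_i^2)(1-s^2),\qquad\|Y^{(i)}_j\|\le\frac{\sqrt{1-t_i^2}}{1-s}.
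\]
By \eqref{e:growth} there is a constant $C$, depending only on $s$, such that $\|g(Y^{(i)})Y^{(i)}_j\|\le C\|g\|_2$ for all $i$ and all $g\in\bH^2_m$. If $g$ is a polynomial, then $g(Y^{(i)})$ is bounded, and so $g(Y^{(i)})Y^{(i)}_j\to0$. Therefore
\[
\limsup_i\|f_i(Y^{(i)})Y^{(i)}_j\|\le C\|f-g\|_2
\]
for every polynomial $g$. Polynomials are dense in $\bH^2_m$, and the claim follows.
\end{proof}

\begin{prop}\label{p:mult}
The map $\Psi$ is multiplicative.
\end{prop}

\begin{proof}
Let $F,G\in\mult$ and let $W$ be finitely supported. By \eqref{e:corner},
\[
\Psi_i(FG)(W)-\Psi_i(F)(W)\,\Psi_i(G)(W)=\sum_{y\in S\setminus\{\emptyset\}}\rho_i(F)_{\emptyset,y}\;\rho_i(G)_{y,\emptyset}.
\]
The second factors have norm at most $\|G\|$. By \eqref{e:blocks}, each first factor is a finite sum of terms $(\sigma_iF)_x(Y^{(i)})\,Y^{(i)}_j$ with $j\ge1$. Since $(\sigma_iF)_x\to F_x$ in $\bH^2_m$, these terms tend to zero by Lemma \ref{l:small}. Hence $\Psi(FG)$ and $\Psi(F)\Psi(G)$ agree at all finitely supported points, and so they are equal.
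\end{proof}

\subsection{Gluing multipliers}

To find elements in the range of $\Psi$ we prescribe a multiplier separately at each scale. The cut-off functions are of the kind familiar from interpolation on thin sequences in the disk. With $a_i:=|\zeta_i|/i$, set
\[
\Pi_i:=\prod_{l\le i}\frac{a_l}{\zeta+a_l},\qquad h_i:=\frac{\zeta}{\zeta+a_i}\,\Pi_{i-1}\in H^\infty,
\]
where $\Pi_0=1$. Since $\mathrm{Re}\,\zeta>0$ on the disk, $|\zeta|^2+a_i^2\le|\zeta+a_i|^2$. Hence $|h_i|^2\le|\Pi_{i-1}|^2-|\Pi_i|^2$, and $\sum_i|h_i|^2\le1$.

We regard $h_i$ as the multiplier $h_i(\fz_1)$. As $L_1$ is a direct sum of unilateral shifts, both the row and the column with entries $h_i$ are contractive multipliers. Moreover,
\begin{equation}\label{e:peak}
h_i(\la_i)=\Big(1+\frac{a_i}{\zeta_i}\Big)^{-1}\prod_{l<i}\Big(1+\frac{\zeta_i}{a_l}\Big)^{-1}\longrightarrow1,
\end{equation}
because $|a_i/\zeta_i|=1/i$, while $\sum_{l<i}|\zeta_i|/a_l\le1/i$ by \eqref{e:sparse}.

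\begin{lemma}\label{l:glue}
Let $(G_i)$ be a bounded sequence in $\mult$. Then $\Sigma:=\sum_ih_iG_ih_i$ converges weak-$*$ in $\mult$, the map $(G_i)\mapsto\Sigma$ is completely contractive for the supremum norm, and
\[
\Psi_i(\Sigma)(W)-\Psi_i(G_i)(W)\longrightarrow0
\]
at every finitely supported $W\in\B^m_\N$.
\end{lemma}

\begin{proof}
The sum is the product $\mathrm{row}(h_l)\,\mathrm{diag}(G_l)\,\mathrm{col}(h_l)$. This gives the norm bound at every matrix level. It also shows that the partial sums are bounded and converge strongly, hence weak-$*$ and in $\hardy$. Consequently
\[
\rho_i(\Sigma)=R_i\,\mathrm{diag}\big(\rho_i(G_l)\big)_l\,C_i,
\]
where $R_i=\mathrm{row}(\rho_i(h_l))_l$ and $C_i=\mathrm{col}(\rho_i(h_l))_l$ are contractions.

The series $\Psi_i(h_i)$ lies in the unit ball of $\bH^2_m$. Its constant term tends to $1$, by \eqref{e:zero} and \eqref{e:peak}. So $\Psi_i(h_i)\to1$ in $\bH^2_m$, and $\Psi_i(h_i)(W)\to I_n$.

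Let $V:\C^n\to\C^S\otimes\C^n$ be the inclusion of the block $\emptyset$. Let $V_i$ be $V$ followed by the inclusion of the $i$th summand of $\bigoplus_l\C^S\otimes\C^n$. By \eqref{e:corner},
\[
V_i^*C_iV=V^*R_iV_i=\Psi_i(h_i)(W)\longrightarrow I_n.
\]
Since $(C_iV-V_i)^*(C_iV-V_i)\le2I_n-2\,\mathrm{Re}\,(V_i^*C_iV)$, we obtain $\|C_iV-V_i\|\to0$. In the same way $\|R_i^*V-V_i\|\to0$. Therefore $V^*\rho_i(\Sigma)V-V^*\rho_i(G_i)V\to0$, which is the last assertion.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof (of Theorem \ref{t:hoffman})]
Enumerate $\F^d$ as $\om_1,\om_2,\dots$, and set
\[
v_0:=\one,\qquad\tau_j:=\two\,\one^j\,\two,\qquad v_j:=\tau_j\,\om_j\,\tau_j\quad(j\ge1).
\]
No $\tau_j$ is a prefix or a suffix of another, so this list is admissible, with $m=\infty$. The associated map $\Psi$ is a homomorphism by Proposition \ref{p:mult}, and (i) follows from \eqref{e:zero}.

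(ii) Given $G\in\bH^\infty_\infty$, put $G_i:=\sigma_i^{-1}\big((G\circ\varphi_{-t_i})\circ\fb\big)$. Then $\Psi_i(G_i)=G$ for every $i$. By Lemma \ref{l:glue}, the linear map $G\mapsto\sum_ih_iG_ih_i$ is a completely contractive right inverse of $\Psi$.

(iii) Choose $F\in\cJ$ and $j\ge1$ with $\hat F_{\om_j}\ne0$, and abbreviate $\tau=\tau_j$ and $\om=\om_j$. If a word $v(u)$ begins and ends with $\tau$, then $u$ begins and ends with $j$. Hence, for every $H\in\hardy$,
\begin{equation}\label{e:pad}
E(\fz^\tau H\fz^\tau)=\fw_j\big(\hat H_\om+\tilde H\,\fw_j\big),\qquad\tilde H:=\sum_u\hat H_{\om\tau v(u)\tau\om}\,\fw^u.
\end{equation}
The map $H\mapsto\tilde H$ is a contraction of $\hardy$ into $\bH^2_\infty$.

Let $k_t(z):=\sqrt{1-t^2}\,(1-tz)^{-1}$. The isometries $L_1^pL_2$, $p\ge0$, have orthogonal ranges, so $k_t(L_1)L_2$ is an isometry. As $\tau$ begins with $\two$, the multipliers
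\[
G_i:=\sigma_i^{-1}\big(k_{t_i}(\fz_1)\,\fz^\tau\big)\cdot F\cdot\sigma_i^{-1}(\fz^\tau)
\]
satisfy $\|G_i\|\le\|F\|$. They belong to $\cJ$. Put $H_i:=\sigma_iF$, so that $H_i\to F$ in $\hardy$, and
\[
E(\sigma_iG_i)=k_{t_i}(\fw_0)\,E(\fz^\tau H_i\fz^\tau).
\]
The identity $\varphi_{-t}\circ\varphi_t=\mathrm{id}$ says that $k_{t_i}(Y^{(i)}_0)\,Y^{(i)}_j=W_j$. By \eqref{e:pad} and Lemma \ref{l:small},
\[
\Psi_i(G_i)(W)=W_j\Big((\widehat{H_i})_\om I+\tilde H_i(Y^{(i)})\,Y^{(i)}_j\Big)\longrightarrow\hat F_\om\,W_j
\]
at every finitely supported $W$. Since $\cJ$ is a weak-$*$ closed ideal, it contains $\Sigma=\sum_ih_iG_ih_i$. Lemma \ref{l:glue} gives $\Psi(\Sigma)=\hat F_\om\,\fw_j$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{t:corona})]
(i) Let $\Psi$ be as in Theorem \ref{t:hoffman}. Choose $W\in\B^\infty_n$ whose entries are all non-zero and generate $\C^{n\times n}$, and set $\pi(F):=\Psi(F)(W)$. Then $\pi\in\Rep_n$, and $\pi$ is onto $\C^{n\times n}$ because $\Psi$ is onto. If $\cJ$ is a non-zero weak-$*$ closed ideal, then $\pi(\cJ)$ contains some $W_j\neq0$. In particular $\pi(\cJ_n)\ne\{0\}$, so $\pi$ is not in the closure of $\B^d_n$.

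(ii) It suffices to approximate a character $\psi$ which lies in the closure of $\B^d_1$ but not in $\B^d_1$. The point $\la=(\psi(\fz_1),\dots,\psi(\fz_d))$ lies on the sphere, since otherwise continuity would give $\psi(F)=F(\la)$ for all $F$. Given $F_1,\dots,F_p\in\mult$, choose $\la_i\in\B^d_1$ with $\la_i\to\la$ and $F_l(\la_i)\to\psi(F_l)$ for each $l$. The corresponding homomorphism satisfies $\Psi(F_l)(0)=\psi(F_l)$.

Take $\mu\in\B^\infty_1$ with all coordinates non-zero. As in (i), the characters $F\mapsto\Psi(F)(s\mu)$, $0<s<1$, lie in the corona. Their values at $F_l$ tend to $\psi(F_l)$ as $s\to0$.
\end{proof}

\begin{cor}
Let $2\le d<\infty$.
\begin{enumerate}
\item[(i)] Each $\bH^\infty_m$, $1\le m\le\infty$, is completely isometrically isomorphic to a quotient of $\mult$.
\item[(ii)] The norm-closed commutator ideal of $\mult$ is not weak-$*$ closed.
\item[(iii)] For every $n$ there is an $F\in\mult$ which equals $I_n$ throughout $\B^d_n$ and is not invertible modulo the commutator ideal.
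\end{enumerate}
\end{cor}

\begin{proof}
For (i), follow $\Psi$ by the map which sets the variables $\fw_j$, $j\ge m$, equal to zero. For the rest, let $\chi$ be a character as in Theorem \ref{t:corona}(i). It annihilates the norm-closed commutator ideal, which is non-zero, and this gives (ii). For (iii), take $F=1-G$, where $G\in\cJ_n$ and $\chi(G)=1$.
\end{proof}

\begin{eg}\label{e:two}
Take the admissible list $(\one,\two\two)$ and $\la_i=t_ie$, with $t_i\uparrow1$ satisfying \eqref{e:sparse}. Let $W=(0,c)$, where $0<|c|<1$. The Clark perturbations $T^{(i)}=T(\varphi_{t_i}(W))$ are
\[
T^{(i)}_1=\begin{pmatrix}t_i&0\\0&0\end{pmatrix},\qquad T^{(i)}_2=\begin{pmatrix}0&c\sqrt{1-t_i^2}\\1&0\end{pmatrix},
\]
with any further entries zero. For each fixed multiplier $F$, the upper right entry of $F(T^{(i)})$ tends to zero. The upper left entry therefore converges along $\cU$ to a character $\chi$. Now consider
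\[
\Sigma=\sum_ih_i\,k_{t_i}(\fz_1)\,\fz_2(\fz_2\fz_1-\fz_1\fz_2)\,h_i.
\]
This multiplier vanishes at every scalar point. But $E\big(\fz_2(\fz_2\fz_1-\fz_1\fz_2)\big)=\fw_1\fw_0$, so Lemma \ref{l:glue} gives $\chi(\Sigma)=\lim ct_i=c$.
\end{eg}

\begin{remark}
In one variable the only admissible list is $(\one)$. Then $E$ is the identity and $\Psi$ is Hoffman's homomorphism, whose point evaluations are limits of points of the disk. For $d\ge2$, the representation $\pi$ of Theorem \ref{t:corona}(i) annihilates none of the ideals $\cJ_N$. It is therefore not even a subquotient of a limit of evaluations at some larger fixed level $N$. We do not claim that the homomorphisms $\Psi$ account for the whole corona.
\end{remark}

\section{Hankel approximation in several variables}\label{s:aak}

For $d=1$, the AAK theorem states that the distance from a bounded Hankel matrix to the Hankel matrices of rank at most $n$ equals its singular value $s_n$.

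\begin{thm}\label{t:aak}
Let $d\ge2$, $n\ge1$ and $0<\epsilon<1$. There is an NC rational $f\in\hardy$ such that $\Gamma_f$ has rank $n+1$,
\[
s_0(\Gamma_f)=1,\qquad\sum_{k\ge1}s_k(\Gamma_f)\le\epsilon,
\]
and $\|\Gamma_f-\Gamma_g\|\ge1-\epsilon$ for every bounded Hankel matrix $\Gamma_g$ of rank at most $n$.
\end{thm}

The proof needs one lemma, a relative of the familiar fact that distinct pure finitely correlated states are asymptotically orthogonal \cite{FNW}. Let $\cI$ be an ideal of free polynomials generated by homogeneous elements. Let $\cI_l$ be its part of degree $l$, and let $Q$ be the projection of $\hardy$ onto $\cI^\perp$.

\begin{lemma}\label{l:orth}
Let $T$ be a row co-isometry of real matrices which generate $\C^{N\times N}$, and suppose that $p(T)\ne0$ for some $p\in\cI$. For a real unit vector $\xi$, put $f_r:=\sum_\om r^{|\om|}(\xi^*T^\om\xi)\,\fz^\om$. Then $\sup_{0<r<1}\|Qf_r\|_2<\infty$.
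\end{lemma}

\begin{proof}
Identify the homogeneous polynomials of degree $l$ with $(\C^d)^{\otimes l}$, and let $Q_l$ be the restriction of $Q$ to this space. Since $T$ is a row co-isometry,
\[
K_lx:=\sum_{|\om|=l}\fz^\om\otimes(T^\om)^*x
\]
defines an isometry on $\C^N$, and $K_{l+l'}=(I\otimes K_{l'})K_l$. Since $\cI$ is an ideal, $Q_{l+l'}\le Q_l\otimes Q_{l'}$. The numbers $\kappa_l:=\|(Q_l\otimes I)K_l\|\le1$ are therefore submultiplicative.

Let $\mathcal R_l$ be the span of the ranges of the matrices $q(T)$, $q\in\cI_l$. As $\langle q\otimes y,K_lx\rangle=\langle q(T)y,x\rangle$, we have $\kappa_l=1$ only if some unit vector is orthogonal to $\mathcal R_l$. The identity $q(T)=\sum_aq(T)T_aT_a^*$ shows that the spaces $\mathcal R_l$ increase with $l$. Their union is non-zero and invariant for $T$, so it is $\C^N$. Hence $\kappa_l<1$ for some $l$, and $\kappa_l$ decays exponentially.

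The part of $f_r$ of degree $l$ is $r^l(I\otimes\xi^*)K_l\xi$. It follows that $\|Qf_r\|_2^2\le\sum_l\kappa_l^2<\infty$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{t:aak})]
Fix $0<\delta<1/n$ and put $c=\sqrt{1-\delta^2}$. Consider the admissible list $(\one,\two^{n+1})$ and the Clark perturbation $T=T(c,\delta)$. Indexing the suffix $\two^k$ by $k$, for $0\le k\le n$, and writing $e_{kl}$ for the matrix units, we have
\[
T_1=c\,e_{00},\qquad T_2=\delta\,e_{0n}+\sum_{k=1}^ne_{k,k-1},\qquad T_a=0\quad(a>2).
\]
By Proposition \ref{p:clark} this is a row co-isometry. It generates $\C^{(n+1)\times(n+1)}$, since $T_2$ is a cyclic shift with non-zero weights and $T_1$ is a non-zero multiple of $e_{00}$. For $0<r<1$ let
\[
f_r:=\sum_\om r^{|\om|}(T^\om)_{00}\,\fz^\om=\big(1-cr\,\fz_1-\delta r^{n+1}\fz_2^{n+1}\big)^{-1}.
\]
Then $M_r:=\|f_r\|_2^2=(1-c^2r^2-\delta^2r^{2n+2})^{-1}$ tends to $\infty$ as $r\uparrow1$.

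Expand $(T^{\alpha\beta})_{00}=\sum_k(T^\alpha)_{0k}(T^\beta)_{k0}$ and follow the paths as in the proof of Proposition \ref{p:clark}. Regarding series as column vectors of coefficients, this gives
\begin{equation}\label{e:hankel}
\Gamma_{f_r}=f_r\,f_r^{\mathrm t}+\delta r^{n+1}\sum_{k=1}^n\big(f_r\,\fz_2^{\,n+1-k}\big)\big(\fz_2^{\,k}f_r\big)^{\mathrm t}.
\end{equation}
The first term has rank one and norm $M_r$. The remainder has trace norm at most $n\delta M_r$. Thus $\Gamma_{f_r}$ has rank at most $n+1$, and
\begin{equation}\label{e:sv}
|s_0(\Gamma_{f_r})-M_r|\le n\delta M_r,\qquad\sum_{k\ge1}s_k(\Gamma_{f_r})\le n\delta M_r.
\end{equation}

The matrices $T^\om$ span $\C^{(n+1)\times(n+1)}$. By Theorem \ref{t:al} and multilinearity, there are words $\om_1,\dots,\om_{2n}$ such that $p:=\mathrm{St}_{2n}(\fz^{\om_1},\dots,\fz^{\om_{2n}})$ satisfies $p(T)\ne0$. This polynomial is homogeneous and has real coefficients. Let $\cI$ be the ideal that it generates.

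Suppose that $\Gamma_g$ is bounded and has rank at most $n$, and let $\hat g_\om=b^*A^\om b'$ be a realization of size at most $n$. For $q\in\cI$ and $\beta\in\F^d$, Theorem \ref{t:al} gives
\[
\sum_\alpha\hat q_\alpha\,\hat g_{\alpha\beta}=b^*q(A)A^\beta b'=0.
\]
As $\cI$ is invariant under conjugation of coefficients, every column of $\Gamma_g$ is orthogonal to $\cI$. That is, $(I-Q)\Gamma_g=0$. By \eqref{e:hankel} and Lemma \ref{l:orth},
\[
\|\Gamma_{f_r}-\Gamma_g\|\ge\|(I-Q)\Gamma_{f_r}\|\ge\|(I-Q)f_r\|_2\,\|f_r\|_2-n\delta M_r=(1-n\delta-o(1))\,M_r
\]
as $r\uparrow1$, uniformly in $g$. Choose $\delta$ small, then $r$ close to $1$, and set $f=f_r/\|\Gamma_{f_r}\|$. Together with \eqref{e:sv}, this gives the stated estimates. The rank of $\Gamma_f$ is exactly $n+1$, because its distance from the Hankel matrices of smaller rank is positive.
\end{proof}

\begin{remark}
Theorem \ref{t:aak} excludes any bound $\inf_g\|\Gamma_f-\Gamma_g\|\le C\sum_{k\ge1}s_k(\Gamma_f)$, with the infimum taken over rank at most $n$, even if $C$ is allowed to depend on $n$ and on the rank of $\Gamma_f$. It was observed in \cite{KRS} that one particular algorithm, low-rank spectral learning, can incur large errors when the discarded singular values are small. The obstruction above applies to every method. There is no conflict with the multivariable Nehari theory of \cite{Pop-Neh}, in which Hankel operators intertwine the free shift with a row contraction. The matrix $\Gamma_f$ intertwines $L$ with the row of backward right shifts, which has norm $\sqrt d$.
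\end{remark}

\end{document}
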